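\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf T}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spec}{spec}

\title[Elementary CLTs for Diophantine approximations]
{An elementary proof of the central limit theorems for simultaneous Diophantine approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

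\begin{abstract}
We give a short proof of the central limit theorems of Dolgopyat, Fayad and Vinogradov for the number of times $r$ random linear forms in $d$ variables hit targets of critical size. The proof uses Fourier series on the torus and pairwise independence, and no homogeneous dynamics. It gives the quenched theorem for every shift, rather than for almost every shift.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results.}
Let $a\in\T^{r\times d}$ and $x\in\T^r$, where $\T=\R/\Z$. Metric Diophantine approximation asks how often the points $ak+x$, $k\in\Z^d$, come close to the origin of $\T^r$. Targets of radius $|k|^{-d/r}$ are critical: the sum of their volumes diverges, but only logarithmically. This paper concerns the fluctuations of the number of hits at that scale.

Fix a norm $|\cdot|$ on $\R^d$ with unit ball $\cB$, and a compact convex set $B\subset\R^r$ of positive volume. Euclidean norms are written $\|\cdot\|$. The two targets considered by Dolgopyat, Fayad and Vinogradov \cite{DFV} are
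\[
B_1=[0,c]^r,\qquad B_2=\{y\in\R^r:\|y\|\le c\}\qquad(c>0).
\]
Put
\[
V_N(a,x)=\#\{k\in\Z^d:\ 0<|k|<N,\ \ ak+x\in|k|^{-d/r}B+\Z^r\},
\qquad U_N(a)=V_N(a,0),
\]
and
\[
\omega=d\Vol(\cB),\qquad \mu=\omega\Vol(B).
\]
For uniformly distributed $a$, the mean of $V_N$ is $\mu\ln N+O(1)$. We write $\Longrightarrow$ for convergence in distribution as $N\to\infty$.

\begin{theo}\label{ThU}
Let $(r,d)\ne(1,1)$ and $B=B_\iota$, where $\iota\in\{1,2\}$. If $a$ is uniform on $\T^{r\times d}$, then
\[
\frac{U_N(a)-\mu\ln N}{\sqrt{\ln N}}\Longrightarrow\cN(0,\sigma_\iota^2),
\qquad
\sigma_\iota^2=\iota\,\mu\left(\frac{2\zeta(r+d-1)}{\zeta(r+d)}-1\right).
\]
\end{theo}

\begin{theo}\label{ThV}
Let $r,d\ge1$. If $(a,x)$ is uniform on $\T^{r\times d}\times\T^r$, then
\[
\frac{V_N(a,x)-\mu\ln N}{\sqrt{\mu\ln N}}\Longrightarrow\cN(0,1).
\]
\end{theo}

For the result with a fixed shift, let $\cP$ be the set of pairs of coprime integers $(p,q)$ with $p\ge1$ and $q\ne0$. Put $B^{(q)}=q^{-1}|q|^{-d/r}B$ and
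\begin{equation}\label{sigma}
\sigma^2(x)=\omega\sum_{\substack{(p,q)\in\cP\\ (q-p)x=0\text{ in }\T^r}}\Vol\big(B^{(p)}\cap B^{(q)}\big).
\end{equation}

\begin{theo}\label{ThFix}
Let $(r,d)\ne(1,1)$ and fix any $x\in\T^r$. If $a$ is uniform on $\T^{r\times d}$, then
\[
\frac{V_N(a,x)-\mu\ln N}{\sqrt{\ln N}}\Longrightarrow\cN(0,\sigma^2(x)).
\]
Moreover $\sigma^2(x)=\mu$ for every $x\notin\Q^r/\Z^r$.
\end{theo}

Theorems \ref{ThU} and \ref{ThV}, and Theorem \ref{ThFix} for almost every $x$, are the three Diophantine theorems of \cite{DFV}. There they are deduced from limit theorems on spaces of lattices, by a martingale-type argument based on quantitative mixing and on cusp estimates for Siegel transforms. Bj\"orklund and Gorodnik \cite{BG} found a second approach, through effective equidistribution of all orders and cumulants, which also allows unequal weights. It was extended to rational and random shifts by Aggarwal and Ghosh \cite{AG}, to an invariance principle by Li \cite{Li}, and to non-Liouville shifts by Aggarwal, Das and Ghosh \cite{ADG}. The last paper asks about arbitrary shifts, and Theorem \ref{ThFix} answers this for equal weights. We treat neither unequal weights nor the theorems of \cite{DFV} on general homogeneous flows.

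\begin{rema}
The constants above correct those printed in the May 2016 arXiv version of \cite{DFV}. In that version the centering lacks the factor $\omega$, the pair $p=q=1$ is counted twice in the variance, and the pairs with $q<0$ are omitted for the ball. For symmetric boxes, \eqref{sigma} at $x=0$ agrees with \cite[Theorem 1.2]{BG}.

That version also remarks that a Baire category argument gives very Liouvillian shifts for which the quenched theorem fails. Theorem \ref{ThFix} shows that there are none. Rational shifts give no obstruction of this kind because $\sigma^2(x)\to\mu$ as the order of $x$ in $\T^r$ tends to infinity.
\end{rema}

\subsection{Plan of the paper.}
In Section \ref{ScRed} we expand $V_N$ in a Fourier series in $a$, whose frequencies are the rank one matrices $mk^\tp$. Up to a small error in $L^2$, this series is a sum of blocks $Y_j$ with widely separated spectra. Section \ref{ScAbs} shows that such a sum is nearly Gaussian if the low frequency part of each $Y_j^2$ is nearly constant in $L^1$. This one condition also makes the $Y_j^2$ uniformly integrable, so no cusp estimate is needed. Section \ref{ScL2} contains the $L^2$ bounds. In Section \ref{ScProof} we verify the condition: two rank one matrices of comparable size can nearly cancel only if their factors are nearly parallel, and nearly parallel pairs are rare. The variances are computed in Section \ref{ScVar}.

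Several of the ideas are classical. The scheme is that of the central limit theorem for lacunary series \cite{SZ}, with Bernstein's blocks and a telescoping of characteristic functions. In that subject it is well known that two-term relations among the frequencies control the limit law \cite{Ga,AB}. Pairwise independence for non-parallel vectors is a standard tool of the metric theory \cite{Sch,Sp}, and identity \eqref{L2id} is a counterpart on the torus of Rogers' second moment formula \cite{Ro}. No result of these papers is used. Besides elementary lattice point counts, we need only the Parseval, Plancherel and Poisson formulas and L\'evy's continuity theorem.

\section{Fourier series and Diophantine approximations.}\label{ScRed}

We write $e(t)=e^{2\pi it}$. Expectations and $L^p$ norms on a torus refer to the Haar probability measure, and $\spec F$ is the support of $\hat F$. Implied constants may depend on $r$, $d$, $B$ and the norm $|\cdot|$. Throughout, $N\ge2$.

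For $k\ne0$ let $\rho_k=|k|^{-d/r}$, and define $f_k$ on $\T^r$ by
\[
f_k(y)=\sum_{h\in\Z^r}\one_{\rho_kB}(y+h).
\]
If $\beta$ is the Fourier transform of $\one_B$, which is a smooth function, then
\[
\hat f_k(m)=|k|^{-d}\beta(\rho_km).
\]
Each $f_k$ is bounded, and all but finitely many are indicator functions. By Parseval's identity,
\begin{equation}\label{pars}
\sum_m|\hat f_k(m)|^2=\Vol(B)|k|^{-d}\qquad\text{for all but finitely many }k.
\end{equation}
Since $\#\{k:|k|<R\}=\Vol(\cB)R^d+O(R^{d-1})$, partial summation gives
\begin{equation}\label{harm}
\sum_{0<|k|<R}|k|^{-d}=\omega\ln R+O(1)\qquad(R\ge1).
\end{equation}
Therefore $V_N-\mu\ln N=S_N+O(1)$, where
\begin{align*}
S_N&=\sum_{0<|k|<N}\big(f_k(ak+x)-\hat f_k(0)\big)\\
&=\sum_{0<|k|<N}\ \sum_{m\ne0}\hat f_k(m)\,e\big(m\cdot(ak+x)\big),
\end{align*}
the series converging in $L^2$. We study $S_N$ in three cases.
\begin{enumerate}
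\item[I.] $d\ge2$, the shift $x$ is fixed, and $a$ is uniform.
\item[II.] $d=1$, $r\ge2$, the shift $x$ is fixed, and $a$ is uniform.
\item[III.] $d=r=1$, and $(a,x)$ is uniform on $\T^2$.
\end{enumerate}
The term with index $(k,m)$ has frequency $mk^\tp\in\Z^{r\times d}$ in cases I and II, and frequency $(mk,m)\in\Z^2$ in case III.

\begin{theo}\label{ThS}
In each of the three cases, for every $\lambda\in\R$,
\[
\E\exp\Big(\frac{i\lambda S_N}{\sqrt{\ln N}}\Big)-\exp\Big(-\frac{\lambda^2\|S_N\|_2^2}{2\ln N}\Big)\longrightarrow0\qquad(N\to\infty).
\]
\end{theo}

\begin{prop}\label{PrVar}
The ratio $\|S_N\|_2^2/\ln N$ tends to $\sigma^2(x)$ in cases I and II, and to $\mu$ in case III. We have $\sigma^2(x)=\mu$ for $x\notin\Q^r/\Z^r$, and $\sigma^2(0)=\sigma_\iota^2$ for $B=B_\iota$.
\end{prop}

By L\'evy's theorem, these two statements give Theorems \ref{ThU} and \ref{ThFix}, and also Theorem \ref{ThV} for $r=d=1$. For the other $(r,d)$, Theorem \ref{ThV} follows by integrating the characteristic functions in Theorem \ref{ThFix} over $x$ and using dominated convergence.

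\section{An abstract theorem}\label{ScAbs}

\subsection{The statement}
Fix $D\ge1$ and $\tau_1,\dots,\tau_D\ge1$. For $j\ge0$ and $\xi\in\Z^D$, let
\[
|\xi|_j=\Big(\sum_ie^{-2j\tau_i}\xi_i^2\Big)^{1/2}.
\]
For $0<\eps\le1$, let $\kappa_{j,\eps}$ be the Fej\'er kernel on $\T^D$ given by
\[
\hat\kappa_{j,\eps}(\xi)=\prod_i\Big(1-\frac{|\xi_i|}{R_i}\Big)_+,\qquad R_i=\lceil\eps e^{j\tau_i}\rceil.
\]
It is an even probability density, and its spectrum lies in $\{|\xi|_j\le\eps\sqrt D\}$.

Let $Y_0,Y_1,\dots$ be real trigonometric polynomials on $\T^D$, and put
\[
W_n=\sum_{j<n}Y_j,\qquad \nu_j=\E Y_j^2,\qquad
\Delta_j(\eps)=\|\kappa_{j,\eps}*(Y_j^2)-\nu_j\|_1.
\]
We assume the following, for some $A>0$ and $0<\delta<1$.
\begin{enumerate}
\item[(H1)] $\|Y_j\|_2\le A$ for all $j$.
\item[(H2)] Every $\xi\in\spec Y_j$ satisfies $|\xi|_j\ge1/\delta$ and $|\xi|_{j+1}\le1$.
\item[(H3)] $\lim_{\eps\to0}\limsup_{j\to\infty}\Delta_j(\eps)=0$.
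\end{enumerate}

\begin{theo}\label{ThAbs}
Under (H1)--(H3), for every $\Lambda\ge0$,
\[
\limsup_{n\to\infty}\ \sup_{nt^2\le\Lambda}\Big|\E e^{itW_n}-e^{-t^2\|W_n\|_2^2/2}\Big|\le2\Lambda A^2\delta.
\]
\end{theo}

\subsection{Uniform integrability.}

\begin{lemm}\label{LmUI}
The quantity $\theta(T)=\sup_j\E\big(Y_j^2\one_{|Y_j|>T}\big)$ tends to $0$ as $T\to\infty$.
\end{lemm}

\begin{proof}
Write $Y=Y_j$, $\kappa=\kappa_{j,\eps}$, $H=\kappa*(Y^2)$ and $J=\prod_iR_i$. Below, $C_\eps$ denotes constants independent of $j$ and $T$. We have $0\le\kappa\le J$ and $\int\kappa^2\ge2^{-D}J$. So $\kappa'=\kappa^2/\int\kappa^2$ is a probability density with $\kappa'\le2^D\kappa$.

Fix $z\in\T^D$. By (H2), the nonnegative polynomial $P(y)=\kappa(y)Y(z-y)^2$ has at most $C_\eps J$ nonzero Fourier coefficients. Each has modulus at most $\int P=H(z)$. Hence $\int P^2\le C_\eps JH(z)^2$, which gives $\kappa'*(Y^4)\le C_\eps H^2$. Consequently
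\[
\kappa'*\big(Y^2\one_{|Y|>T}\big)\le\min\big(C_\eps T^{-2}H^2,\ 2^DH\big).
\]
Integrate this inequality. Use the first bound where $H\le\nu_j+1$, and the second on the complement, where $H\le(\nu_j+1)(H-\nu_j)$. We get
\[
\E\big(Y^2\one_{|Y|>T}\big)\le C_\eps(A^2+1)^2T^{-2}+2^D(A^2+1)\Delta_j(\eps).
\]
By (H3), a choice of $\eps$ makes the last term as small as we like for all large $j$. Now let $T\to\infty$. The finitely many remaining $Y_j$ are bounded.
\end{proof}

\subsection{Proof of Theorem \ref{ThAbs}}
Let $|t|\le1$ and $G_j=e^{itW_j}$. For smooth $G$, define a seminorm by
\[
[G]_j^2=\sum_\xi|\xi|_j^2|\hat G(\xi)|^2=(2\pi)^{-2}\sum_ie^{-2j\tau_i}\|\partial_iG\|_2^2.
\]
The chain rule, (H1) and (H2) give
\begin{equation}\label{grad}
[G_j]_j=|t|\,[W_j]_j\le|t|\sum_{l<j}e^{-(j-1-l)}A\le2A|t|.
\end{equation}
We expand $\E G_{j+1}=\E(G_je^{itY_j})$ to second order in $tY_j$. Since
\[
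|e^{iy}-1-iy+y^2/2|\le\min(|y|^3,y^2),
\]
the remainder is at most $t^2(|t|T^3+\theta(T))$, for any $T>0$.

For the linear term, Parseval's identity, (H2) and \eqref{grad} give
\[
|\E(G_jY_j)|\le\delta\,[G_j]_j\|Y_j\|_2\le2A^2\delta|t|.
\]
For the quadratic term, put $\kappa=\kappa_{j,\eps}$ and write
\[
\E(G_jY_j^2)-\nu_j\E G_j=\E\big(G_j\,(\kappa*(Y_j^2)-\nu_j)\big)+\E\big((G_j-\kappa*G_j)Y_j^2\big).
\]
The first summand has modulus at most $\Delta_j(\eps)$. Since $0\le1-\hat\kappa(\xi)\le\sqrt D|\xi|_j/\eps$, we have
\[
\|G_j-\kappa*G_j\|_2\le2\sqrt DA|t|/\eps
\]
by \eqref{grad}. Also $|G_j-\kappa*G_j|\le2$. Splitting according to whether $|Y_j|\le T$, we see that the second summand has modulus at most $2\sqrt DA|t|T^2/\eps+2\theta(T)$.

Finally $1-t^2\nu_j/2=e^{-t^2\nu_j/2}+O(A^4t^4)$. Altogether, with $C=C(A,D,\eps,T)$,
\[
\big|\E G_{j+1}-e^{-t^2\nu_j/2}\,\E G_j\big|\le t^2\big(2A^2\delta+\Delta_j(\eps)+2\theta(T)+C|t|\big).
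\]
By (H2) the $Y_j$ have disjoint spectra, so $\sum_{j<n}\nu_j=\|W_n\|_2^2$. Iterating the last inequality from $G_0=1$, we bound the upper limit in the theorem by
\[
\Lambda\Big(2A^2\delta+\limsup_j\Delta_j(\eps)+2\theta(T)\Big).
\]
Let $T\to\infty$ and $\eps\to0$. \qed

\subsection{A criterion for (H3).}

\begin{lemm}\label{LmCrit}
Let $\kappa$ be a probability density on $\T^D$ with finite spectrum $\Omega$. Let $Y=\sum_\ell Z_\ell$ be a finite sum of real trigonometric polynomials with $\spec Z_\ell\subset\Gamma_\ell\setminus\{0\}$, where the $\Gamma_\ell$ are subgroups of $\Z^D$ and $\Gamma_\ell\cap\Gamma_{\ell'}=\{0\}$ for $\ell\ne\ell'$. Suppose that, for some $C,Q,\eta>0$:
\begin{enumerate}
\item[(a)] there are at most $CQ$ indices $\ell$, and $\|Z_\ell\|_\infty\le C$, $\|Z_\ell\|_1\le C/Q$;
\item[(b)] each $\Gamma_\ell$ has at most $C\eta Q$ nonzero elements in $\Omega$;
\item[(c)] for each $\ell$, the set $\spec Z_\ell+\spec Z_{\ell'}$ meets $\Omega$ for at most $C\eta Q$ indices $\ell'\ne\ell$.
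\end{enumerate}
Then $\|\kappa*(Y^2)-\E Y^2\|_1\ll_C\eta+\sqrt\eta$.
\end{lemm}

\begin{proof}
All powers of $Z_\ell$ have spectrum in $\Gamma_\ell$. So for $\ell\ne\ell'$ the mixed moments of the bounded variables $Z_\ell$ and $Z_{\ell'}$ factor, and these variables are independent. In particular $\E Y^2=\sum_\ell\E Z_\ell^2$ and $\|Z_\ell Z_{\ell'}\|_1\le C^2Q^{-2}$.

By (a) and (c), $\kappa*(Z_\ell Z_{\ell'})$ vanishes for all but $C^2\eta Q^2$ pairs $\ell\ne\ell'$. Hence
\[
\Big\|\kappa*\sum_{\ell\ne\ell'}Z_\ell Z_{\ell'}\Big\|_1\le C^4\eta.
\]
The functions $\kappa*(Z_\ell^2)-\E Z_\ell^2$ have disjoint spectra. By (b), each has at most $C\eta Q$ nonzero Fourier coefficients, and these have modulus at most $\|Z_\ell^2\|_1\le C^2/Q$. Hence
\[
\Big\|\sum_\ell\big(\kappa*(Z_\ell^2)-\E Z_\ell^2\big)\Big\|_2^2\le C^6\eta.\qedhere
\]
\end{proof}

\section{Preliminaries on second moments.}\label{ScL2}

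Let $s=\min(r,2)$. The assumption $(r,d)\ne(1,1)$ means exactly that $d+s\ge3$.

\begin{lemm}\label{LmSub}
For all nonzero integers $p,q$,
\[
\sum_{0<|k|<N}\ \sum_{m\ne0}|\hat f_{pk}(qm)|^2\ll|p|^{-d}|q|^{-s}\ln N.
\]
\end{lemm}

\begin{proof}
By \eqref{harm}, it suffices to prove that $\sum_{m\ne0}|\hat f_k(qm)|^2\ll\rho^rq^{-s}$ for $k\ne0$ and $q\ge1$, where $\rho=\rho_k\ll1$. This sum is the variance on $\T^r$ of
\[
g(y)=q^{-r}\sum_{h\in\Z^r/q\Z^r}f_k(y+h/q)=q^{-r}\,\#\big(\Z^r\cap(q\rho B-qy)\big).
\]
If $q\rho\le1$, then $0\le g\ll q^{-r}$, so $\int g^2\ll q^{-r}\int g\ll q^{-r}\rho^r$. If $q\rho>1$, counting the unit cubes that meet the boundary of the convex set $q\rho B-qy$ gives $|g-\int g|\ll\rho^{r-1}/q$. The variance is then $O(\rho^{2r-2}q^{-2})$. This is $O(\rho^rq^{-2})$ for $r\ge2$, and $O(\rho/q)$ for $r=1$.
\end{proof}

Consider coefficients $b(k,m)$ that vanish unless $0<|k|<N$ and $m\ne0$, and satisfy $|b(k,m)|\le|\hat f_k(m)|$. Put
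\[
S[b]=\sum_{k,m}b(k,m)\,e\big(m\cdot(ak+x)\big),\qquad \|b\|^2=\sum_{k,m}|b(k,m)|^2.
\]

\begin{prop}\label{PrL2}
In cases I and II,
\begin{equation}\label{L2id}
\|S[b]\|_2^2=\sum_{(p,q)\in\cP}I_{p,q},\qquad
I_{p,q}=\sum_{k,m}b(pk,qm)\,\overline{b(qk,pm)}\,e\big((q-p)m\cdot x\big),
\end{equation}
and $|I_{p,q}|\ll|pq|^{-3/2}\ln N$. In all three cases,
\begin{equation}\label{L2bd}
\|S[b]\|_2^2\ll\|b\|^{1/2}(\ln N)^{3/4}.
\end{equation}
\end{prop}

\begin{proof}
Nonzero integer vectors satisfy $m_1k_1^\tp=m_2k_2^\tp$ if and only if
\[
(k_1,m_1)=(pk,qm),\qquad(k_2,m_2)=(qk,pm)
\]
for some $(p,q)\in\cP$ and integer vectors $k,m$. This representation is unique, so Parseval's identity gives \eqref{L2id}. By the Cauchy--Schwarz inequality and Lemma \ref{LmSub},
\[
|I_{p,q}|\ll|pq|^{-(d+s)/2}\ln N\le|pq|^{-3/2}\ln N.
\]
Cauchy--Schwarz also gives $|I_{p,q}|\le\|b\|^2$. A weighted geometric mean of the two bounds is
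\[
|I_{p,q}|\ll\|b\|^{1/2}|pq|^{-9/8}(\ln N)^{3/4},
\]
and summing proves \eqref{L2bd}. In case III the frequencies $(mk,m)$ are distinct, so $\|S[b]\|_2^2=\|b\|^2$. This implies \eqref{L2bd}, since $\|b\|^2\ll\ln N$ by \eqref{pars} and \eqref{harm}.
\end{proof}

\section{Proof of the CLT}\label{ScProof}

\subsection{Constructing the blocks.}
Let $L$ be a large number. Choose smooth functions $\chi_1,\chi_2\colon\R\to[0,1]$ such that
\begin{itemize}
\item $\chi_1=1$ on $[e^{2\sqrt L},e^{L-2\sqrt L}]$ and $\chi_1=0$ outside $[e^{\sqrt L},e^{L-\sqrt L}]$;
\item $\chi_2=1$ on $[1/L,L]$ and $\chi_2=0$ outside $[1/(2L),2L]$.
\end{itemize}
Write $\gcd(k)$ for the greatest common divisor of the coordinates of $k$. Call a pair $(k,m)$ of nonzero vectors \emph{admissible} if $\gcd(k)\le L$ in case I, and if $\gcd(m)\le L$ in case II. In case III all such pairs are admissible. For $j\ge0$ put
\[
K=e^{jL},\qquad M=K^{d/r},\qquad Q=K^d=M^r,
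\]
and
\[
Y_j=\sum_{(k,m)\text{ admissible}}\chi_1(|k|/K)\,\chi_2(\rho_k\|m\|)\,\hat f_k(m)\,e\big(m\cdot(ak+x)\big).
\]
This trigonometric polynomial is real, since the terms $(k,m)$ and $(k,-m)$ are conjugate. As before, $W_n=\sum_{j<n}Y_j$.

\begin{lemm}\label{LmTrunc}
With $n=\lfloor(\ln N)/L\rfloor$,
\[
\lim_{L\to\infty}\limsup_{N\to\infty}\frac{\|S_N-W_n\|_2^2}{\ln N}=0.
\]
\end{lemm}

\begin{proof}
The functions $\chi_1(|k|e^{-jL})$, $0\le j<n$, have disjoint supports contained in $\{0<|k|<N\}$. So $S_N-W_n=S[b]$ with $b$ as in Section \ref{ScL2}. By \eqref{L2bd}, it is enough to prove the assertion with $\|b\|^2$ in the numerator. There are three kinds of pairs with $b(k,m)\ne0$.

(i) Pairs for which $\ln|k|$ lies in none of the intervals $[jL+2\sqrt L,(j+1)L-2\sqrt L]$, $0\le j<n$. By \eqref{pars} and \eqref{harm}, they contribute $O(n\sqrt L+L)=O(L^{-1/2}\ln N+L)$ to $\|b\|^2$.

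(ii) Pairs with $\rho_k\|m\|\notin[1/L,L]$. As $k\to\infty$, we have the convergence of Riemann sums
\[
|k|^d\sum_{1/L\le\rho_k\|m\|\le L}|\hat f_k(m)|^2\longrightarrow\int_{1/L\le\|v\|\le L}|\beta(v)|^2\,dv.
\]
By Plancherel's formula the limit is $\Vol(B)-\gamma_L$, where $\gamma_L\to0$ as $L\to\infty$. By \eqref{pars} and \eqref{harm}, these pairs contribute at most $(\omega\gamma_L+o(1))\ln N$.

(iii) Inadmissible pairs. Sum Lemma \ref{LmSub} over $p>L$ with $q=1$ in case I, and over $q>L$ with $p=1$ in case II. The contribution is $O(L^{-1}\ln N)$.
\end{proof}

\subsection{Properties (H1) and (H2).}
In this subsection implied constants are independent of $L$ and $j$. A frequency comes from at most $2L$ admissible pairs. Indeed, in case I the matrix $mk^\tp$ determines the line through $k$, this line contains at most $2L$ nonzero integer vectors with $\gcd\le L$, and $k$ then determines $m$. Case II is symmetric, and in case III the frequencies are distinct. So by \eqref{pars} and \eqref{harm},
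\[
\|Y_j\|_2^2\le2L\sum_{K\le|k|<e^LK}\ \sum_m|\hat f_k(m)|^2\ll L^2.
\]
Thus (H1) holds with $A\ll L$.

For a term of $Y_j$, the vectors $u=k/K$ and $v=m/M$ satisfy
\[
e^{\sqrt L}\le|u|\le e^{L-\sqrt L},\qquad \frac1{2L}\le\frac{\|v\|}{|u|^{d/r}}\le2L.
\]
In cases I and II, take $D=rd$ and all $\tau_i=(1+d/r)L$. The frequency $\xi$ of the term then has $|\xi|_j=\|u\|\,\|v\|$. In case III, take $D=2$ and $(\tau_1,\tau_2)=(2L,L)$, so that $|\xi|_j=\|(uv,v)\|$. In every case,
\[
|\xi|_j\gg e^{\sqrt L}/L,\qquad|\xi|_{j+1}\ll Le^{-\sqrt L}.
\]
So for large $L$, (H2) holds with $\delta\ll Le^{-\sqrt L}$.

\subsection{Property (H3).}
Now $L$ is fixed. Implied constants may depend on $L$, but not on $j$ or $\eps$. We will check the hypotheses of Lemma \ref{LmCrit} for $Y=Y_j$ and $\kappa=\kappa_{j,\eps}$, with $C\ll1$ and
\[
\eta=\eps+\frac1{\min(K,M)}.
\]
Since $K,M\to\infty$ as $j\to\infty$, this will prove (H3).

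The coefficient of an admissible pair $(k,m)$ in $Y_j$ equals $Q^{-1}\psi(k/K,m/M)$, where
\[
\psi(u,v)=\chi_1(|u|)\,\chi_2(|u|^{-d/r}\|v\|)\,|u|^{-d}\beta(|u|^{-d/r}v).
\]
The function $\psi$ does not depend on $j$, and is supported in a compact subset of $(\R^d\setminus\{0\})\times(\R^r\setminus\{0\})$. It is smooth in $v$, with each derivative bounded uniformly in $u$. If $d=1$ it is smooth in both variables, because a norm on $\R$ is smooth away from $0$.

For $\phi\in C_c^\infty(\R^r)$, Poisson's formula reads
\[
\sum_m\phi(m/M)\,e(m\cdot y)=M^r\sum_{h\in\Z^r}\hat\phi\big(M(h-y)\big).
\]
So the $L^1(\T^r)$ norm of the left side is at most $\|\hat\phi\|_{L^1(\R^r)}$. We apply this to $\phi=\psi(k/K,\cdot)$ and note that the sum has $O(Q)$ terms. It follows that
\begin{equation}\label{Fk}
F_k(y)=\frac1Q\sum_m\psi\Big(\frac kK,\frac mM\Big)e(m\cdot y)
\quad\text{satisfies}\quad\|F_k\|_1\ll\frac1Q,\quad\|F_k\|_\infty\ll1.
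\end{equation}

\subsubsection{Case I}
Let $\ell$ run over the primitive vectors of $\Z^d$, one from each pair $\pm\ell$. Then $Y_j=\sum_\ell Z_\ell$, where
\[
Z_\ell=\sum_{g\in\Z,\ 0<|g|\le L}F_{g\ell}(g\,a\ell+x),\qquad\Gamma_\ell=\{m\ell^\tp:m\in\Z^r\}.
\]
Discard the $Z_\ell$ that vanish. The others have $\|\ell\|\asymp K$, and their frequencies are of the form $m\ell^\tp$ with $\|m\|\asymp M$. Since $g\,a\ell+x$ is uniform on $\T^r$, condition (a) follows from \eqref{Fk}.

The elements of $\Omega=\spec\kappa$ have Euclidean norm $O(\eps KM)$. So a nonzero $m\ell^\tp\in\Omega$ has $0<\|m\|\ll\eps M$. There are $O((\eps M)^r)=O(\eps Q)$ such $m$, which proves (b).

For (c), suppose that $m\ell^\tp+m'\ell'^{\,\tp}\in\Omega$ with $\|m'\|\asymp M$. Applying this matrix to any unit vector $y$ orthogonal to $\ell$ gives
\[
\|m'\|\,|\ell'\cdot y|\ll\eps KM.
\]
Hence $\ell'$ lies within $O(\eps K)$ of the line $\R\ell$. Since also $\|\ell'\|\ll K$ and $d\ge2$, the number of such $\ell'$ is
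\[
O\big(K(1+\eps K)^{d-1}\big)=O\big(Q(\eps+K^{-1})^{d-1}\big)=O(\eta Q).
\]

\subsubsection{Case II}
Here we exchange the roles of $k$ and $m$. As $\psi$ is smooth in $u$, the bounds in \eqref{Fk} also hold on $\T$ for
\[
\tilde F_m(y)=\frac1Q\sum_k\psi\Big(\frac kK,\frac mM\Big)e(ky).
\]
Let $\ell$ run over the primitive vectors of $\Z^r$ up to sign. Then $Y_j=\sum_\ell Z_\ell$, where
\[
Z_\ell=\sum_{g\in\Z,\ 0<|g|\le L}e(g\,\ell\cdot x)\,\tilde F_{g\ell}(g\,\ell\cdot a),\qquad\Gamma_\ell=\Z\ell.
\]
Each $Z_\ell$ is real. The nonzero ones have $\|\ell\|\asymp M$ and frequencies $k\ell$ with $|k|\asymp K$. So (a) holds as before. A nonzero $k\ell\in\Omega$ has $0<|k|\ll\eps K=\eps Q$, which proves (b). If $k\ell+k'\ell'\in\Omega$ with $|k'|\asymp K$, then $\ell'$ lies within $O(\eps M)$ of $\R\ell$. Since $r\ge2$, there are $O(M(1+\eps M)^{r-1})=O(\eta Q)$ such $\ell'$, which proves (c).

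\subsubsection{Case III}
Now $K=M=Q$. For $|k|\asymp K$ take
\[
Z_k=F_k(ak+x),\qquad\Gamma_k=\Z\,(k,1).
\]
Condition (a) follows from \eqref{Fk}. The set $\Omega$ lies in $[-\eps K^2,\eps K^2]\times[-\eps K,\eps K]$, so the second coordinate gives (b). If $m(k,1)+m'(k',1)\in\Omega$ with $\|m'\|\asymp K$, then
\[
m'(k'-k)=(mk+m'k')-(m+m')k=O(\eps K^2).
\]
So $k'=k+O(\eps K)$, which proves (c).

\subsection{Proof of Theorem \ref{ThS}.}
Let $t=\lambda/\sqrt{\ln N}$ and $n=\lfloor(\ln N)/L\rfloor$, so that $nt^2\le\lambda^2/L$. Theorem \ref{ThAbs}, with $A\ll L$ and $\delta\ll Le^{-\sqrt L}$, gives
\[
\limsup_{N\to\infty}\Big|\E e^{itW_n}-e^{-t^2\|W_n\|_2^2/2}\Big|\ll\lambda^2L^2e^{-\sqrt L},
\]
with a constant independent of $L$. The functions $e^{iy}$ and $e^{-y^2/2}$ are $1$-Lipschitz. So replacing $W_n$ by $S_N$ changes each of the two terms by at most $|t|\,\|S_N-W_n\|_2$. Let $L\to\infty$ and apply Lemma \ref{LmTrunc}. \qed

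\section{Variances.}\label{ScVar}

It remains to prove Proposition \ref{PrVar}. In case III the frequencies are distinct, so \eqref{pars} and \eqref{harm} give $\|S_N\|_2^2=\mu\ln N+O(1)$.

\subsection{Variance for a fixed shift}
In cases I and II, apply \eqref{L2id} to $S_N$. The bound $|I_{p,q}|\ll|pq|^{-3/2}\ln N$ allows dominated convergence, so it suffices to find the limit of $I_{p,q}/\ln N$ for each fixed $(p,q)\in\cP$. Implied constants may now depend on $p$ and $q$. By Parseval's identity on $\T^r$,
\[
I_{p,q}=\sum_{0<|k|<N/\max(p,|q|)}\big(J_k-\hat f_{pk}(0)\hat f_{qk}(0)\big),
\]
where
\[
J_k=\int_{\T^r}f_{pk}(pz+x)\,f_{qk}(qz+x)\,dz.
\]
The subtracted terms are $O(|k|^{-2d})$, so their sum is $O(1)$.

Where the integrand of $J_k$ is nonzero, both $pz+x$ and $qz+x$ lie within $O(\rho_k)$ of $0$ in $\T^r$. Then so does
\[
q(pz+x)-p(qz+x)=(q-p)x.
\]
Hence if $(q-p)x\ne0$, we have $J_k=0$ for all large $k$, and $I_{p,q}=O(1)$.

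Suppose instead that $px=qx$, and choose integers $p',q'$ with $pp'+qq'=1$. The point $z_0=-(p'+q')x$ satisfies $pz_0=qz_0=-x$. Translating $z$ by $z_0$, we may therefore take $x=0$ in $J_k$. On the support of the integrand, $z=p'(pz)+q'(qz)$ is then within $O(\rho_k)$ of $0$. So for large $k$,
\[
J_k=\Vol\{z\in\R^r:pz\in\rho_{pk}B,\ qz\in\rho_{qk}B\}=|k|^{-d}\Vol\big(B^{(p)}\cap B^{(q)}\big).
\]
By \eqref{harm}, $I_{p,q}/\ln N\to\omega\Vol(B^{(p)}\cap B^{(q)})$. Summing over $(p,q)$ gives $\|S_N\|_2^2/\ln N\to\sigma^2(x)$.

If $x\notin\Q^r/\Z^r$, only the pair $p=q=1$ occurs in \eqref{sigma}, and so $\sigma^2(x)=\mu$.

\subsection{Variance of $U_N$}
For $x=0$, every pair in $\cP$ occurs in \eqref{sigma}. For both $B_1$ and $B_2$, and for $q>0$,
\[
\Vol\big(B^{(p)}\cap B^{(q)}\big)=\max(p,q)^{-r-d}\Vol(B).
\]
The pair $(p,-q)$ contributes nothing for $B_1$, and contributes the same as $(p,q)$ for $B_2$. With $\varphi$ denoting Euler's function, we obtain
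\[
\sigma^2(0)=\iota\,\mu\Big(1+2\sum_{q\ge2}\frac{\varphi(q)}{q^{r+d}}\Big)
=\iota\,\mu\Big(\frac{2\zeta(r+d-1)}{\zeta(r+d)}-1\Big).
\]
This proves Proposition \ref{PrVar} and completes the proofs of Theorems \ref{ThU}, \ref{ThV} and \ref{ThFix}. \qed

\begin{thebibliography}{99}

\bibitem{ADG} G. Aggarwal, S. Das, A. Ghosh, \emph{Effective multi-equidistribution for translates of unipotent flows and Central limit theorems in inhomogeneous Diophantine approximation}, arXiv:2605.00507.

\bibitem{AG} G. Aggarwal, A. Ghosh, \emph{Two Central limit theorems in Diophantine approximation}, arXiv:2306.02304.

\bibitem{AB} C. Aistleitner, I. Berkes, \emph{On the central limit theorem for $f(n_kx)$}, Probab. Theory Related Fields \textbf{146} (2010), 267--289.

\bibitem{BG} M. Bj\"orklund, A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. \textbf{374} (2019), 1371--1437; arXiv:1804.06084.

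\bibitem{DFV} D. Dolgopyat, B. Fayad, I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. \textbf{4} (2017), 1--35; arXiv:1605.00311.

\bibitem{Ga} V. F. Gaposhkin, \emph{The central limit theorem for some weakly dependent sequences}, Theory Probab. Appl. \textbf{15} (1970), 649--666.

\bibitem{Li} S. Li, \emph{The invariance principle for inhomogeneous Diophantine approximations}, arXiv:2606.31008.

\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

\bibitem{SZ} R. Salem, A. Zygmund, \emph{On lacunary trigonometric series}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 333--338.

\bibitem{Sch} W. M. Schmidt, \emph{A metrical theorem in diophantine approximation}, Canad. J. Math. \textbf{12} (1960), 619--631.

\bibitem{Sp} V. G. Sprind\v zuk, \emph{Metric theory of Diophantine approximations}, Winston, Washington, 1979.

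\end{thebibliography}

\end{document}
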